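\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\frS}{{\mathfrak S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\word}{\operatorname{word}}

\begin{document}
\title{Quiver coefficients of type A count tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The quiver coefficients of Buch and Fulton~\cite{BF} express the class
of a degeneracy locus for a sequence of bundle maps
$E_0\to\dotsb\to E_n$ in terms of Schur functions. They generalize the
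Littlewood--Richardson numbers, and Buch and Fulton conjectured a
generalization of the Littlewood--Richardson rule: for \emph{every}
choice of a tableau diagram, the coefficients count its factor
sequences. Special cases were proved in~\cite{BF,Bu01}.

Knutson, Miller, and Shimozono~\cite{KMS} proved the rule for one
particular tableau diagram, which settled the question of positivity.
The $K$-theoretic coefficients of~\cite{Bu02} were then shown to
alternate in sign~\cite{Bu05,Mi}, to be Schubert structure
constants~\cite{BSY}, and to count sequences of increasing
tableaux~\cite{BKSTY}. To our knowledge, the conjecture for an
arbitrary tableau diagram has remained open.

All of these results require the arrows to point in the same direction.
Buch~\cite{Bu08} defined quiver coefficients for every quiver without
oriented cycles, and found positive combinatorial rules for them in
type $A_3$. For other orientations of $A_n$, the classes of orbit
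closures are given by the formulas of Buch and Rim\'anyi~\cite{BR} and
of Kinser, Knutson, and Rajchgot~\cite{KKR}, but these formulas do not
give a positive rule for the quiver coefficients.

We solve both problems. Theorem~\ref{T:main} is a tableau rule for the
$K$-theoretic quiver coefficients of every quiver of type $A$, in any
orientation. Theorem~\ref{T:BF} is the conjecture of Buch and Fulton in
its original form.

The first proof starts from a version of the Zelevinsky map. This step
follows Lakshmibai and Magyar~\cite{LM}, Kinser and
Rajchgot~\cite{KR}, and the pipe formulas of~\cite{KMS,KKR}. The new
point is to cut the resulting wiring diagram into one piece for each
vertex, in such a way that the Yang--Baxter identities of Fomin and
Kirillov~\cite{FK} telescope. The second proof shows that factor
sequences form unions of Demazure crystals. Demazure characters were
brought into this subject in~\cite{KMS}, and Blasiak, Morse, and
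Pun~\cite{BMP} use Demazure crystals in a similar way to study
katabolism.

\section{The Main Result}

Let $Q$ be a quiver with vertices $1,\dotsc,n$ and one arrow, in either
direction, between $i$ and $i+1$ for each $i<n$. Fix vector spaces
$E_i=\C^{e_i}$ and set $M_i:=\bigoplus_{j\to i}E_j$. Let $V$ be the
space of representations $\phi=(\phi_1,\dotsc,\phi_{n-1})$, where
$\phi_i$ is the map between $E_i$ and $E_{i+1}$, and let
$\Omega\subset V$ be an orbit closure of $\prod\GL(E_i)$. By
\cite[\S3.2]{Bu08} there are unique integers $c_\mu(\Omega)$, indexed
by sequences $\mu=(\mu_1,\dotsc,\mu_n)$ of partitions in which $\mu_i$
has at most $e_i$ rows, such that
\begin{equation}\label{E:def}
  [\calO_\Omega]\ =\ \sum_\mu c_\mu(\Omega)\,
  G_{\mu_1}(E_1-M_1)\dotsb G_{\mu_n}(E_n-M_n)
\end{equation}
in equivariant $K$-theory. These are the \emph{quiver coefficients}.
Here $G_\lambda$ is the stable Grothendieck polynomial, and the
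variables of a representation are the classes $1-L^{-1}$ of its torus
weights~$L$.

Our rule refers to a rearrangement of $N:=\sum e_i$ positions. An
ordering of the vertices divides $\{1,\dotsc,N\}$ into consecutive
\emph{blocks}, block $i$ having size $e_i$. To form the \emph{initial
order}, start with $1$ and, for $i=1,\dotsc,n-1$, place $i+1$ at the
right end if $i\to i+1$ and at the left end otherwise. Set
\[
  i^+:=\min\{j>i\mid j\to j-1\}\qquad\text{and}\qquad
  i^-:=\max\{j<i\mid j\to j+1\}\,.
\]
If one of these does not exist, it stands for an empty block.

We rearrange the blocks in $n$ steps. When step $i$ begins, the blocks
$i^+,i,i^-$ are adjacent, and the interval $I_i$ of positions that they
occupy is the $i$th \emph{window}. The step consists of two moves.
First, block $i$ moves left past the blocks $j$ with $j\to i$. The
order in the window before and after this move is
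\begin{equation}\label{E:window}
 \begin{array}{lll}
  \text{before:}\ & (i^+,i^-\mid i)\ \text{ if } i-1\to i,\quad
                  & (i^+\mid i,i^-)\ \text{ otherwise;}\\[2pt]
  \text{after:}   & (i\mid i^+,i^-)\ \text{ if } i+1\to i,
                  & (i^+,i\mid i^-)\ \text{ otherwise.}
 \end{array}
\end{equation}
(The bars are for later use.) Second, one block \emph{retires}. If
$i\to i+1$, then block $i^-$ moves right past all blocks $j>i$ on its
right. If $i+1\to i$, then block $i$ moves left past all blocks $j>i$
on its left. Let $\delta_i$ be a reduced word for this second move,
where the letter $k$ exchanges positions $k$ and $k+1$. Step $n$ has no
second move.

By induction, when step $i$ begins, the blocks $j>i$ other than $i^+$
are \emph{waiting} on the two sides of the window in their initial
order. Beyond them lie the retired blocks, which are the blocks $j<i$
other than $i^-$ and which never move again. The \emph{final order} is
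obtained by starting with $n$ and, for $i=n-1,\dotsc,1$, placing $i$ at
the right end if $i\to i+1$ and at the left end otherwise.

We draw a permutation $w\in S_N$ as $N$ \emph{pipes}, running from
position $w(k)$ of the initial order to position $k$ of the final
order. Let $\pi_{ab}(w)$ count the pipes from block $a$ to block $b$.
Say that $w$ is \emph{minimal} if two pipes that start in the same
block, or end in the same block, never form an inversion. A minimal
permutation is determined by the numbers $\pi_{ab}$. Let $\phi$ lie in
the dense orbit of $\Omega$, and let $m_{ab}$ be the multiplicity in
$\phi$ of the indecomposable representation with support $[a,b]$. The
\emph{Zelevinsky permutation} $v(\Omega)$ is the minimal permutation
with
\[
  \pi_{ab}=m_{ab}\ \ (a\leq b),\qquad
  \pi_{b+1,b}=\rank\phi_b,\qquad
  \pi_{ab}=0\ \ (a\geq b+2)\,.
\]

A tableau is \emph{increasing} if its rows and columns increase
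strictly. Its word, $\word(T)$, lists the rows from top to bottom, each
read from right to left. The \emph{Hecke product} of a word is found by
starting with $w=1$ and, for each letter $k$ in turn, replacing $w$ by
$ws_k$ if this is longer than $w$.

\begin{thm}\label{T:main}
 Let $\Omega$ be an orbit closure for a quiver of type $A$. Then
 $(-1)^{\sum|\mu_i|-\codim\Omega}\,c_\mu(\Omega)$ is the number of
 sequences $(T_1,\dotsc,T_n)$ of increasing tableaux such that
 \begin{itemize}
  \item[(i)] $T_i$ has shape $\mu_i$;
  \item[(ii)] each entry $k$ of $T_i$ satisfies $k,k+1\in I_i$; and
  \item[(iii)] the Hecke product of
   $\word(T_1)\,\delta_1\,\word(T_2)\,\delta_2\dotsb
   \delta_{n-1}\,\word(T_n)$ is $v(\Omega)$.
 \end{itemize}
\end{thm}

The cohomological coefficients, those with $\sum|\mu_i|=\codim\Omega$,
count the sequences for which the word in (iii) is reduced.

\begin{proof}
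Write $v=v(\Omega)$. We work in the Hecke algebra with generators
$u_1,\dotsc,u_{N-1}$, which satisfy the braid relations and
$u_k^2=-u_k$. For a word $\omega$ with Hecke product $w$, the
corresponding monomial is $u_\omega=(-1)^{|\omega|-\ell(w)}u_w$. Set
$h_k(x):=1+xu_k$ and $x\ominus y:=(x-y)/(1-y)$, so that
$h_k(x)h_k(y)^{-1}=h_k(x\ominus y)$.

\smallskip
\noindent\emph{Step 1: a pipe formula.}
Let $\gamma_i$ be a reduced word for the first move of step $i$. Two
blocks cross at most once, so
$\gamma:=\gamma_1\delta_1\dotsb\delta_{n-1}\gamma_n$ is a reduced word
for a minimal permutation $\sigma$. Its wiring diagram has $e_i$
\emph{lines} for each block $i$, which we label with the variables of
$E_i$. The \emph{weight} of a crossing is $x\ominus y$, where $x$
labels the line moving left and $y$ the line moving right. Let $Y_i$ be
the product of the factors $h_k(\text{weight})$ over the letters $k$ of
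$\gamma_i$. We will show that $\ell(v)=\codim\Omega+\sum|\delta_i|$ and
that
\begin{equation}\label{E:pipe}
  [\calO_\Omega]\ =\ \text{coefficient of $u_v$ in }\
  Y_1\,u_{\delta_1}\,Y_2\dotsb u_{\delta_{n-1}}\,Y_n\,.
\end{equation}

Call $w$ \emph{admissible} if $\pi_{ab}(w)=0$ for $a\geq b+2$. We first
claim:
\begin{itemize}
 \item[$(*)$] A subword of $\gamma$ with admissible Hecke product
 contains every letter of every $\delta_i$.
\end{itemize}
We may assume that the subword is reduced. Its pipes follow the lines
of $\gamma$, and change lines at the omitted crossings. Suppose that it
omits a letter from a retirement to the right, and take such a letter
$k$ that is as large as possible. This letter crosses a line of a
retiring block $b$ with a line of a waiting block $a\geq b+2$. The
earlier crossings on the second line, and the later crossings on the
first, are larger letters from retirements to the right, so none is
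omitted. Hence a pipe runs from block $a$ to block $b$, a
contradiction. For retirements to the left, take $k$ as small as
possible. This proves~$(*)$.

Identify $\bigoplus E_i$ with $\C^N$ using the initial order. Let $B$
and $B^+$ be the lower and upper triangular subgroups of $\GL_N$. Let
$P\supset B$ and $P^+\supset B^+$ be the parabolic subgroups whose
block sizes are given by the final and the initial order, respectively.
Let $U$ be the product of the root subgroups of $B$ attached to the
crossings of $\gamma$, so that $g\mapsto g\sigma B$ identifies $U$ with
the Schubert cell $B\sigma B/B$. For $w\leq\sigma$ set
\[
  N_w\ :=\ \{g\in U\mid g\sigma\in\overline{B^+wB}\}\,.
\]
This Kazhdan--Lusztig variety is irreducible of codimension $\ell(w)$
in $U$. By the formula of Graham~\cite{Gr} and Willems~\cite{Wi}, its
torus-equivariant Grothendieck class is the sum, over all subwords
$\omega$ of $\gamma$ with Hecke product $w$, of
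$(-1)^{|\omega|-\ell(w)}$ times the product of the weights of $\omega$.
If $w$ is minimal, then $\overline{B^+wB}=\overline{P^+wP}$, and the
elements $g\in U$ with $g\sigma\in P^+wP$ are dense in $N_w$.

Regard each $\phi_i$ as an endomorphism of $\C^N$ and set
$\iota(\phi):=(1+\phi_1)\dotsb(1+\phi_{n-1})$. In the coordinates on
$U$ given by multiplying the root subgroups in the order of $\gamma$,
the map $\iota$ identifies $V$ with the subspace where the coordinates
of the letters of the $\delta_i$ vanish. Let $w(\phi)$ be the minimal
permutation with $\iota(\phi)\sigma\in P^+w(\phi)P$. The numbers
$\pi_{ab}(w(\phi))$ record the relative position of the coordinate flag
fixed by $P^+$ and the flag $\iota(\phi)\sigma P$. They are therefore
constant on orbits and additive under direct sums of representations.

Each $w(\phi)$ is admissible. Indeed, the blocks $j>b$ are consecutive
in the final order. Merge them, to get a coarser flag. The factors
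$1+\phi_j$ with $j>b$ do not affect this flag, and the other factors
lie in $\GL(E_1\oplus\dotsb\oplus E_{b+1})$. Thus
$\bigoplus_{a\geq b+2}E_a$ splits off from both flags and contributes
only to the merged block.

Let $w_0=w(\phi)$ for general $\phi\in V$. Then
$\iota(V)\subset N_{w_0}$, and $(*)$ gives
$\ell(w_0)\geq\sum|\delta_i|=\codim\iota(V)$. It follows that
$\iota(V)=N_{w_0}$, and that $w_0$ is the product of
$\delta_1\dotsb\delta_{n-1}$. Apply this to the dimension vector of the
indecomposable with support $[a,b]$, whose orbit is dense. Here each
block $j\in[a,b]$ is a single line, which meets line $j-1$ before line
$j+1$, and the omitted crossings are those of consecutive lines. So one
pipe runs from $a$ to $b$, and the others run from $j+1$ to $j$ for
$a\leq j<b$. By additivity, $w(\phi)$ is the Zelevinsky permutation of
the orbit closure of $\phi$, for every $\phi$. In particular, it
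determines the orbit.

Now $v\geq w_0$, so $N_v\subset\iota(V)$, and we conclude that
$N_v=\iota(\Omega)$. This gives the formula for $\ell(v)$. The class of
$N_v$ in $U$ is $[\calO_\Omega]$ times the product of the weights of
the letters of the $\delta_i$. By $(*)$ this product divides each term
of the Graham--Willems formula, and cancelling it
yields~\eqref{E:pipe}.

\smallskip
\noindent\emph{Step 2: telescoping.}
For an interval $I=[p,q]$ set
$A_I(x):=h_{q-1}(x)\dotsb h_{p+1}(x)h_p(x)$. The elements $A_I(x)$ and
$A_I(y)$ commute~\cite{FK}. Let $A_I[E]$ be the product of $A_I(x)$
over the variables of $E$, and set $A_I[E-F]:=A_I[E]A_I[F]^{-1}$. Then
\begin{equation}\label{E:hecke}
  A_I[E-F]\ =\ \sum_T G_{\sh T}(E-F)\,u_{\word(T)}\,,
\end{equation}
summed over the increasing tableaux with entries in $[p,q-1]$. For
$F=0$ this is \cite[Thm.~1]{BKSTY}. That case shows that
$\sum G_{\sh T}\,u_{\word(T)}$ is group-like for the coproduct of stable
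Grothendieck polynomials. Since the coproduct computes $G_\lambda$ on a
sum of virtual representations \cite[\S2]{Bu08}, the general case
follows by writing $E=(E-F)+F$.

For a list of variables $z=(z_p,\dotsc,z_q)$ occupying the positions
$I=[p,q]$, set
\[
 \frS(z):=A_{[p,q]}(z_p)A_{[p+1,q]}(z_{p+1})\dotsb A_{[q,q]}(z_q),\qquad
 L(z):=A_{[p,p]}(z_p)\dotsb A_{[p,q]}(z_q)\,.
\]
The commutation of $A_{[k,q]}(z_k)$ with $A_{[k,q]}(z_{k+1})$ gives
\begin{equation}\label{E:swap}
  \frS(z)\,h_k(z_{k+1}\ominus z_k)\ =\ \frS(s_kz)\qquad(p\leq k<q).
\end{equation}
Cut the list into two parts, $z=(z'\mid z'')$. Writing
$A_I(z_j)=A_{[j,q]}(z_j)A_{[p,j]}(z_j)$ for each $z_j$ in $z'$, and
commuting the second factors to the right, we find that
\begin{equation}\label{E:cut}
  \frS(z)\ =\ A_I[z']\,K(z),\qquad\text{where}\quad
  K(z):=L(z')^{-1}\,\frS(z'')\,.
\end{equation}
The two factors of $K(z)$ act on disjoint sets of positions, so they
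commute.

Let $y_i=(y_i'\mid y_i'')$ and $z_i=(z_i'\mid z_i'')$ now denote the
lists of variables in the $i$th window before and after the first move,
cut at the bars in~\eqref{E:window}. In each of the four cases, the
formal difference $z_i'-y_i'$ is $E_i-M_i$. By~\eqref{E:swap}
and~\eqref{E:cut},
\[
  Y_i\ =\ \frS(y_i)^{-1}\frS(z_i)\ =\
  K(y_i)^{-1}\,A_{I_i}[E_i-M_i]\,K(z_i)\,.
\]
Consider the product $K(z_i)\,u_{\delta_i}\,K(y_{i+1})^{-1}$. If
$i\to i+1$, then $z_i'$ and $y_{i+1}'$ both consist of the blocks
$(i^+,i)$, in the same positions. The word $\delta_i$ does not touch
these positions, so the two factors $L$ cancel. If $i+1\to i$, then
$z_i''$ and $y_{i+1}''$ both consist of the blocks $(i+1,i^-)$, and the
two factors $\frS$ cancel. In either case, what remains is a factor on
the left of $u_{\delta_i}$ that acts inside the retiring block, and a
factor on its right that acts inside the block entering the window.

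The first of these factors can be moved to the right end of the product
in~\eqref{E:pipe}, and the second to the left end. Indeed, on the way
the block in question lies outside all windows and is only translated
as a whole, which merely shifts the indices of its generators. The
remaining factors $K(y_1)^{-1}$ and $K(z_n)$ also act inside single
blocks. All of these factors have constant term $1$. As $v$ is minimal,
their other terms do not contribute to the coefficient of $u_v$.
Therefore $[\calO_\Omega]$ is the coefficient of $u_v$ in
\[
  A_{I_1}[E_1-M_1]\;u_{\delta_1}\;A_{I_2}[E_2-M_2]\dotsb
  u_{\delta_{n-1}}\;A_{I_n}[E_n-M_n]\,.
\]
Using~\eqref{E:hecke} and the formula for $\ell(v)$, we obtain
\begin{equation}\label{E:sum}
  [\calO_\Omega]\ =\ \sum(-1)^{\sum|\sh T_i|-\codim\Omega}\,
  \prod_{i=1}^nG_{\sh T_i}(E_i-M_i)\,,
\end{equation}
where the sum is over the sequences that satisfy (ii) and (iii).

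\smallskip
\noindent\emph{Step 3: the number of rows.}
To identify~\eqref{E:sum} with~\eqref{E:def}, we must show that $T_i$
has at most $e_i$ rows. Follow the pipes while the Hecke product in
(iii) is computed. Every letter of a word $\delta_j$ increases the
length, because it exchanges a pipe from the window with a waiting pipe
that it has not yet crossed. So while $T_i$ is read, the window holds
the pipes that start in a block $a\in\{1,\dotsc,i,i^+\}$ and end in a
block $b\in\{i^-,i,\dotsc,n\}$. Since $v$ is admissible, these include
all pipes that start in $i^+$ and all pipes that end in $i^-$, and no
pipe does both. Call the other $e_i$ pipes in the window
\emph{special}.

Just after a letter $k$ of $T_i$ is read, the pipes in positions $k$
and $k+1$ have crossed, and they stay crossed. Thus the one in position
$k$ starts to the right of the other and ends to its left. Among the
possible blocks $a$, block $i^+$ is leftmost in the initial order, and
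among the possible blocks $b$, block $i^-$ is rightmost in the final
order. As $v$ is minimal, the pipe in position $k$ can neither start in
$i^+$ nor end in $i^-$. Hence it is special.

It follows that, for each $k$, the number of special pipes in positions
$\leq k$ never decreases while $T_i$ is read. The first column of $T_i$
is a subsequence $k_1<k_2<\dotsb$ of its word. By induction on $j$,
there are at least $j$ special pipes in positions $\leq k_j$ just after
$k_j$ is read. So this column has at most $e_i$ boxes.
\end{proof}

\begin{ex}
Let $Q$ be the quiver $1\to2\to3\leftarrow4$ with all $e_i=1$. The
initial order is $4123$ and the final order is $3421$. The windows are
$[1,2]$, $[1,3]$, $[1,3]$, $[2,3]$. We have $\delta_2=(3)$, while
$\delta_1$ and $\delta_3$ are empty. For
$\Omega=\{\phi_1=\phi_3=0\}$ we get $v(\Omega)=3142=s_2s_1s_3$. There
are three sequences of tableaux, in which each tableau has at most one
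row:
\[
  (\emptyset,\,12,\,\emptyset,\,\emptyset),\qquad
  (\emptyset,\,2,\,1,\,\emptyset),\qquad
  (\emptyset,\,12,\,1,\,\emptyset)\,.
\]
With $Z_2=E_2-E_1$ and $Z_3=E_3-E_2-E_4$, this gives
\[
  [\calO_\Omega]\ =\ G_2(Z_2)+G_1(Z_2)G_1(Z_3)-G_2(Z_2)G_1(Z_3)\,.
\]
Since $G_2(Z_2)=x_2\,G_1(Z_2)$, the right side equals
$(x_2\ominus x_1)(x_3\ominus x_4)$, as it should.
\end{ex}

\begin{rem}
For an equioriented quiver, a rule of this kind was given
in~\cite{BKSTY}, and there each window consists of two neighboring
blocks. In general the vertices $i^\pm$ can be far from $i$, so that
the window contains blocks which take no part in the first move. These
extra blocks are what makes the product in Step~2 telescope.
\end{rem}

\section{Factor sequence formulas for quiver coefficients}

We turn to the cohomological coefficients of the quiver
$0\to1\to\dotsb\to n$, in the notation of~\cite{BF}. An orbit is given
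by the ranks $r_{ij}$ of the maps $E_i\to E_j$, for
$0\leq i\leq j\leq n$. For $i<j$, let $R_{ij}$ be the rectangle with
$r_{i+1,j}-r_{ij}$ rows and $r_{i,j-1}-r_{ij}$ columns. Let $a_i$ and
$b_i$ be the numbers of rows and columns of $R_i:=R_{i-1,i}$; we keep
track of both even if one is zero. The numbers
$\bar r_{ij}:=r_{i,j+1}$ are rank conditions for a quiver with one
vertex fewer, and we mark all associated objects with a bar. Then
$\bar R_{ij}=R_{i,j+1}$, and
\begin{equation}\label{E:mono}
  \bar a_i\leq a_i\qquad\text{and}\qquad \bar b_i\leq b_{i+1}\,.
\end{equation}

The element
$\mathcal P_r=\sum c_\mu(r)\,s_{\mu_1}\otimes\dotsb\otimes s_{\mu_n}$
is computed by the following recursion~\cite{BF}. It is $1$ if $n=0$.
Otherwise it is obtained from $\mathcal P_{\bar r}$ by the substitution
\begin{equation}\label{E:rec}
  s_{\mu_1}\otimes\dotsb\otimes s_{\mu_{n-1}}\ \longmapsto\
  \sum_{\sigma,\tau}\ \prod_{i=1}^{n-1}c^{\mu_i}_{\sigma_i\tau_i}\
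  \bigotimes_{i=1}^n s_{(R_i+\sigma_i,\ \tau_{i-1})}\,.
\end{equation}
Here $c^{\mu}_{\sigma\tau}$ is a Littlewood--Richardson number,
$\sigma_i$ has at most $a_i$ rows, and $\tau_0=\sigma_n=\emptyset$. The
sequence $(R_i+\sigma_i,\tau_{i-1})$ consists of the $a_i$ parts of
$R_i+\sigma_i$ followed by the parts of $\tau_{i-1}$. It need not be a
partition, and its Schur function is defined by the Jacobi--Trudi
determinant, so~\eqref{E:rec} involves cancellation.

A \emph{tableau diagram} is a family of semistandard tableaux $T_{ij}$
of shape $R_{ij}$, such that every entry of $T_{ij}$ is larger than
every entry of $T_{kl}$ whenever $[k,l]\subsetneq[i,j]$. Write
$T_i:=T_{i-1,i}$ and $\bar T_{ij}:=T_{i,j+1}$. We multiply tableaux in
the plactic monoid~\cite{Fu}. For $n=0$, the only \emph{factor
sequence} is the empty one. For $n>0$, a factor sequence for $T$ is any
sequence of tableaux that can be written as
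\begin{equation}\label{E:FS}
  (W_1,\dotsc,W_n)\ =\
  (T_1P_1,\ Q_1T_2P_2,\ \dotsc,\ Q_{n-1}T_n)\,,
\end{equation}
where $(P_1Q_1,\dotsc,P_{n-1}Q_{n-1})$ is a factor sequence for
$\bar T$. By induction, the entries of $W_i$ come from tableaux
$T_{kl}$ with $[k,l]\supset[i-1,i]$. So the entries of $Q_{i-1}$ and
$P_i$ are larger than those of $T_i$.

\begin{thm}\label{T:BF}
 For every tableau diagram, the quiver coefficient $c_\mu(r)$ is the
 number of distinct factor sequences $(W_1,\dotsc,W_n)$ in which $W_i$
 has shape $\mu_i$.
\end{thm}

The proof uses crystals for $\mathfrak{gl}_m$, with Kashiwara's
convention for tensor products. From now on $e_p$ and $f_p$ denote the
crystal operators, $\omega_p$ the fundamental weights, $\pi_p$ the
Demazure operators, and $u_\Lambda$ the highest weight element of the
irreducible crystal of weight $\Lambda=\sum\Lambda_p\omega_p$. For a
subset $D$ of a crystal, let $\calF_pD$ be the set of nonzero elements
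$f_p^kx$ with $x\in D$ and $k\geq0$. A \emph{Demazure crystal} is a set
$\calF_{p_1}\dotsb\calF_{p_k}\{u\}$, where $u$ is a highest weight
element. We call a disjoint union of these a \emph{Demazure set}. We
need two results about a Demazure set $D$.
\begin{itemize}
 \item[(D1)] We have $e_pD\subset D\cup\{0\}$, and $\calF_pD$ is a
  Demazure set with character $\pi_p\ch D$ (Kashiwara~\cite{Ka}).
 \item[(D2)] If $\Lambda$ is dominant, then $u_\Lambda\otimes D$ is a
  Demazure set (Lakshmibai, Littelmann, and Magyar~\cite{LLM},
  Joseph~\cite{Jo}).
\end{itemize}

An \emph{array} is a sequence $\rho=(\rho_1,\dotsc,\rho_m)$ of weakly
increasing words, called its rows. Its character is
$x^\rho:=\prod x_p^{|\rho_p|}$. Recording the rows in which each letter
occurs, smallest letter first, identifies the arrays of a given content
with a tensor product of crystals of symmetric powers. We number the
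simple roots so that $e_p$ moves a letter from $\rho_p$ to
$\rho_{p+1}$. Explicitly, for a letter $z$ of $\rho_p$ set
\begin{equation}\label{E:d}
  d(z)\ :=\ \#\{\text{letters}\leq z\text{ in }\rho_p\}
  -\#\{\text{letters}<z\text{ in }\rho_{p+1}\}-\Lambda_p\,.
\end{equation}
Then $e_p(u_\Lambda\otimes\rho)=0$ if no $d(z)$ is positive. Otherwise
$e_p$ moves one copy of the smallest letter that maximizes $d$.

Choose integers $0\leq c_0<\dotsb<c_n<m$, and call the rows
$c_{i-1}+1,\dotsc,c_i$ the $i$th \emph{slot}. Let $J$ be the set of
indices $p$ such that rows $p$ and $p+1$ lie in the same slot. The
\emph{slot products} of an array are the tableaux
$\rho_{c_{i-1}+1}\dotsb\rho_{c_i}$. We use the following form of the
RSK correspondence (see~\cite{vL}). Two arrays that are empty outside
the slots are connected by the operators $e_p,f_p$ with $p\in J$ if and
only if they have the same slot products $W_1,\dotsc,W_n$. Such a
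\emph{$J$-component} has character $\prod s_{\sh W_i}(X_i)$, where
$X_i$ is the set of variables of slot $i$. In its highest element, the
last rows of slot $i$ are the rows of $W_i$, from bottom to top.

\begin{proof}[Proof of Theorem~\ref{T:BF}]
Let $S$ be the set of arrays, empty outside the slots, whose slot
products form a factor sequence. Set
$\Lambda:=\sum_{i=1}^nb_i\,\omega_{c_i}$. We prove the following
statements together by induction on $n$, assuming that all slots are
sufficiently long.
\begin{itemize}
 \item[(a)] Let $W$ be a factor sequence with $W_i=z\,C\,W'$, where $z$
  is a letter and $zC$ is a strictly decreasing word with more than
  $a_i$ letters. Then $i>1$, and replacing $(W_{i-1},W_i)$ by
  $(W_{i-1}z,\ CW')$ gives a factor sequence.
 \item[(b)] $\ch S=\mathcal P_r(X_1,\dotsc,X_n)$.
 \item[(c)] $u_\Lambda\otimes S$ is a Demazure set.
\end{itemize}
The theorem follows from (b), and the case $n=0$ is trivial. For $n>0$
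we apply the induction hypothesis to $\bar T$, with
$\bar c_i:=c_{i+1}-a_{i+1}$. Thus the $i$th slot for $\bar T$ consists
of the last $a_i$ rows of slot $i$, followed by all but the last
$a_{i+1}$ rows of slot $i+1$.

We begin by showing that in~\eqref{E:FS} each $P_i$ may be taken to
have at most $a_i$ rows. Otherwise write $P_i=zP_i'$, where $z$ is the
bottom entry of the first column. Row insertion of this column into the
rectangle $T_i$ puts its $a_i$ smallest letters to the right of $T_i$
and the others below it, so $T_izP_i'=zT_iP_i'$. Hence replacing
$(Q_{i-1},P_i)$ by $(Q_{i-1}z,P_i')$ does not change $W$. The
replacement is allowed by~\eqref{E:mono} and statement (a) for
$\bar T$, and it lowers $\sum|P_j|$.

Let $t$ be the array that has the rows of $T_i$, from bottom to top, in
the last $a_i$ rows of slot $i$, for each $i$. Then $u_\Lambda\otimes t$
is a highest weight element of weight
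$\Lambda':=\sum b_i\,\omega_{c_i-a_i}$. By~\eqref{E:mono},
$\Lambda'-\bar\Lambda$ is dominant. So (D2) and statement (c) for
$\bar T$ show that
\[
  u_\Lambda\otimes t\otimes\bar S\ \cong\
  u_{\Lambda'-\bar\Lambda}\otimes u_{\bar\Lambda}\otimes\bar S
\]
is a Demazure set. We regard an element of $t\otimes\bar S$ as an array
in a larger alphabet, in which the letters of $t$ are \emph{marked} and
every marked letter precedes every unmarked one. Let $S^*$ be the union
of the $J$-components that meet $t\otimes\bar S$. Since $\Lambda_p=0$
for $p\in J$, (D1) shows that $t\otimes\bar S$ contains the highest
element of each of these components. Therefore $S^*$ is obtained from
$t\otimes\bar S$ by applying the operators $\calF_p$ along a reduced
word for the longest element of the Weyl group of $J$. If $\pi_J$ is
the corresponding Demazure operator, we conclude that
\begin{equation}\label{E:star}
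  u_\Lambda\otimes S^*\ \text{ is a Demazure set}\qquad\text{and}\qquad
  \ch S^*=\pi_J\bigl(x^t\ch\bar S\bigr)\,.
\end{equation}

In an element of $S^*$, the marked letters of slot $i$ are the entries
of $T_i$, and they are smaller than the unmarked letters of that slot
in the original alphabet as well. So erasing the marks is injective on
$S^*$ and commutes with the operators indexed by $J$. An array in
$\bar S$ gives factorizations $P_iQ_i$ of its slot products, by cutting
after row $c_i$. In this way we get all factorizations in which each
$P_i$ has at most $a_i$ rows. After $t$ is added, the slot products are
$Q_{i-1}T_iP_i$. This is clear when the last $a_i$ rows of slot $i$
display the tableau $P_i$. The general case reduces to this one,
because the crystal operators within these rows never act on the
rectangle $T_i$. It follows that erasing the marks is a bijection
$S^*\to S$.

We can now prove (b). By induction, $\ch\bar S$ is
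$\mathcal P_{\bar r}$ evaluated on the slots for $\bar T$. Expand each
$s_{\mu_i}$ as $\sum c^{\mu_i}_{\sigma_i\tau_i}s_{\sigma_i}s_{\tau_i}$,
by splitting its variables after $x_{c_i}$. Multiplication by $x^t$
changes $\sigma_i$ to $R_i+\sigma_i$, and $\pi_J$ sends
$s_{R_i+\sigma_i}s_{\tau_{i-1}}$ to
$s_{(R_i+\sigma_i,\tau_{i-1})}(X_i)$ by the Weyl character formula.
Thus~\eqref{E:star} is the recursion~\eqref{E:rec}.

For (a), recall that the highest element of the $J$-component of $W$
comes from $t\otimes\bar S$. This means that in~\eqref{E:FS} we may
take $T_iP_i$ to be the first $a_i$ rows of $W_i$, and $Q_{i-1}$ to be
the remaining rows; compare the canonical factorizations
of~\cite{Bu01}. In particular $W_1$ has at most $a_1$ rows, so $i>1$.
Compute $W_i$ by column insertion of the letters of $zC$ into $W'$,
smallest first. Each bumping route lies strictly below the previous
one~\cite[App.~A.2]{Fu}, so the route of $z$ avoids the first $a_i$
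rows. Hence $Q_{i-1}=zQ'$ and $CW'=Q'T_iP_i$ for some tableau $Q'$.
Replacing $(P_{i-1},Q_{i-1})$ by $(P_{i-1}z,Q')$ proves (a).

It remains to prove (c). We claim that erasing the marks commutes with
every $e_p$ on $u_\Lambda\otimes S^*$. The two orders on the letters of
$\rho_p$ and $\rho_{p+1}$ agree unless $p=c_i$ with $0<i<n$, so assume
that $p$ has this form. Then $\Lambda_p=b_i$. The marked letters of
slot $i$ form a word that is Knuth equivalent to $T_i$, so $\rho_p$
contains at most $b_i$ of them. In either order, $d(z)$ can be positive
only if $z$ occurs in $\rho_p$ after the first $b_i$ letters, and such
a letter $z$ is unmarked.

We show that $z$ is larger than every entry of $T_{i+1}$. Since slot
$i+1$ is long, operators within it can empty the row $\rho_{p+1}$,
without changing $\rho_p$ or leaving $S^*$. Repeated application of
$e_p$ then moves all but the first $b_i$ letters of $\rho_p$ into slot
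$i+1$. By~\eqref{E:star} and (D1), the result lies in
$u_\Lambda\otimes S^*$, where every unmarked letter of slot $i+1$ is
larger than the entries of $T_{i+1}$. So $z$ exceeds all marked letters
of $\rho_p$ and $\rho_{p+1}$ in both orders, and~\eqref{E:d} gives the
same value of $d(z)$ in both. This proves the claim.

Thus erasing the marks is a weight-preserving bijection
$u_\Lambda\otimes S^*\to u_\Lambda\otimes S$ that commutes with all
$e_p$. It sends highest weight elements to highest weight elements. It
preserves the number of times that $e_p$ can be applied, and hence, by
the weights, the number of times that $f_p$ can be applied. It also
commutes with $f_p$ at $x$ whenever both $x$ and $f_px$ lie in
$u_\Lambda\otimes S^*$. So it sends each Demazure crystal
$\calF_{p_1}\dotsb\calF_{p_k}\{u\}$ in $u_\Lambda\otimes S^*$ to the
Demazure crystal given by the same word and the image of $u$. Now (c)
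follows from~\eqref{E:star}.
\end{proof}

\begin{ex}
Take the rank conditions used as an example in~\cite{BSY}, with
dimensions $(1,4,3,3)$ and
$(r_{01},r_{12},r_{23};\,r_{02},r_{13};\,r_{03})=(1,2,2;\,1,1;\,0)$.
The nonempty rectangles are $R_{12}=(2)$ and
$R_{23}=R_{13}=R_{03}=(1)$. Choose
\[
  T_{12}=13,\qquad T_{23}=2,\qquad T_{13}=4,\qquad T_{03}=5\,,
\]
so that the entries of $T_{12}$ and $T_{23}$ interlace. The factor
sequences for $\bar T$ are $(5,4)$ and $(\emptyset,\,5\cdot4)$. Each of
them produces one factor sequence of shape $(\emptyset,(3,1),(1))$,
namely $(\emptyset,\ 5\cdot13\cdot4,\ 2)$ and
$(\emptyset,\ 13\cdot5\cdot4,\ 2)$. These are equal in the plactic
monoid, so the quiver coefficient is $1$.
\end{ex}

By the theorem of Buch, Sottile, and Yong~\cite{BSY}, each tableau
diagram also gives a Littlewood--Richardson rule for the cohomological
decomposition coefficients and Schubert structure constants that they
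identify with quiver coefficients.

\begin{rem}
Our arguments use that the quiver is a path. They give no tableau rule
for the quiver coefficients of types $D$ and $E$, and none for general
Schubert structure constants.
\end{rem}

\end{document}
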